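\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Unexpected hypersurfaces]{Unexpected hypersurfaces: irreducibility, base loci and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harbourne, Migliore, Nagel and Teitler found, in characteristic $0$, all triples $(n,d,m)$ for which a finite set $Z\subset\PP^n$ can have an unexpected hypersurface of degree $d$ with a general point of multiplicity $m$. The examples in their proof are mostly reducible and mostly come from base loci of positive dimension. We give three sharper classifications, each of them complete. The hypersurface can be taken irreducible for every triple on their list except $(3,2,2)$. The forms of degree $d$ through $Z$ can be required to have finite base locus exactly when $m\ge3$. In characteristic $p>0$ the list gains the triples $(2,d,2)$ with $d>p$, and it loses one triple, $(2,4,3)$, when $p=2$.
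\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be an algebraically closed field and let $R=\KK[x_0,\dots,x_n]$, with $n\ge2$. A finite set $Z\subset\PP^n$ \emph{admits an unexpected hypersurface of type $(d,m)$} if, for a general point $P$,
\[
\dim[I_Z\cap I_P^m]_d>\max\Big\{0,\ \dim[I_Z]_d-\binom{m-1+n}{n}\Big\}.
\]
The notion was introduced for plane curves with $d=m+1$ in \cite{CHMN}, following an example in \cite{DIV}. The general definition is from \cite{HMNT}, whose main result is the following (see also the survey \cite{HMN}).

\begin{theorem}[{\cite[Theorem 1.2]{HMNT}}]\label{old}
In characteristic $0$, some finite set in $\PP^n$ admits an unexpected hypersurface of type $(d,m)$ if and only if
\begin{enumerate}
\item[(i)] $n=2$ and $d>m\ge3$, or
\item[(ii)] $n\ge3$ and $d\ge m\ge2$.
\end{enumerate}
\end{theorem}

The proof treats the least possible $d$ for each $m$, and then raises the degree by adding a fixed hypersurface to the base locus. So in every higher degree it produces a smaller example together with a fixed component. For $n\ge3$ even the initial examples have a base locus of codimension two. Sporadic examples with finite base locus are found by computer in \cite[\S3]{HMNT}. This leaves the following problem, in which we call an unexpected hypersurface \emph{irreducible} if $[I_Z\cap I_P^m]_d$ contains an irreducible form for general $P$.

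\begin{problem}\label{prob}
Which triples $(n,d,m)$ occur if the hypersurface has to be irreducible? Which occur if the base locus of $[I_Z]_d$ has to be finite? Which occur in positive characteristic?
\end{problem}

The earlier work that we know of concerns particular families. Fermat arrangements give irreducible curves with $d=m+1$ \cite{CHMN,Sz,Di}. Curves of type $(2r+1,3)$ appear in \cite{KS}, and further curves with $d-m\ge2$ in \cite{MT}; see \cite{Ma} for irreducible examples with nonreduced $Z$. In $\PP^3$ there are the quartic of \cite{BMSS}, the cones over grids of \cite{CM}, and surfaces with $d=m+1$ through complete intersection curves \cite{FGHM}. In characteristic $2$ the Fano plane has an unexpected cubic \cite{CHMN}, and plane cubics are unexpected in no other characteristic \cite{A}. Over $\mathbb C$ there is a unique configuration with an unexpected plane quartic of multiplicity $3$ \cite{FGST}.

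In \S\ref{cones} we collect some operations that preserve unexpectedness and treat $d=m$. In \S\ref{arr} we give two constructions from hyperplane arrangements, one for $m<d\le n(m-1)$ and one for $d>n(m-1)$. In \S\ref{double} we find the obstructions that arise for $m=2$. Positive characteristic is the subject of \S\ref{charp}, and \S\ref{open} lists some questions. Together these answer all three parts of Problem \ref{prob}. The first theorem is proved in \S\ref{double} and the second in \S\ref{charp}.

\begin{theorem}\label{main0}
Assume that $\KK$ has characteristic $0$.
\begin{enumerate}
\item[(a)] Some finite set in $\PP^n$ admits an irreducible unexpected hypersurface of type $(d,m)$ if and only if {\rm(i)} or {\rm(ii)} holds and $(n,d,m)\ne(3,2,2)$.
\item[(b)] Some finite set $Z\subset\PP^n$ for which $[I_Z]_d$ has finite base locus admits an unexpected hypersurface of type $(d,m)$ if and only if {\rm(i)} or {\rm(ii)} holds and $m\ge3$.
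\end{enumerate}
For every triple in {\rm(b)} one can arrange simultaneously that $I_Z$ is generated in degrees at most $d$, that the hypersurface is irreducible of multiplicity exactly $m$ at $P$, and, if $d\ge m+n-1$, that $P$ is an ordinary singular point of it.
\end{theorem}

\begin{theorem}\label{mainp}
Assume that $\KK$ has characteristic $p>0$. Some finite set in $\PP^n$ admits an unexpected hypersurface of type $(d,m)$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $n=2$, $d>m\ge3$ and $(p,d,m)\ne(2,4,3)$;
\item[(b)] $n=2$, $m=2$ and $d>p$;
\item[(c)] $n\ge3$ and $d\ge m\ge2$.
\end{enumerate}
\end{theorem}

In the plane the inequality $d\ge m+n-1$ in Theorem \ref{main0} is automatic. When it fails, the hypersurfaces that we construct are cones, and we do not decide whether $P$ can always be made an ordinary singular point.

\subsection*{Notation}
A singular point is \emph{ordinary} if its projectivized tangent cone is smooth. ACM means arithmetically Cohen--Macaulay. For a reduced closed subscheme $X\subsetneq\PP^n$, a general point $P$ and $d\ge m$, consider
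\[
\rho_X\colon[I_X]_d\longrightarrow[R/I_P^m]_d .
\]
The dimension of its cokernel is
\begin{equation}\label{c}
c_X(d,m)=\binom{m-1+n}{n}-\dim[I_X]_d+\dim[I_X\cap I_P^m]_d,
\end{equation}
which is a term of an $AV$-sequence of \cite{FGHM}. A finite set $X$ admits an unexpected hypersurface of type $(d,m)$ exactly when $\rho_X$ is neither injective nor surjective. We use this as the definition for all $X$. The characteristic is arbitrary unless it is specified.

\section{Cones}\label{cones}

Part (a) of the first lemma is in \cite{FGHM}, and parts (b) and (c) are in \cite[\S2]{HMNT}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] If $[I_X]_{d-m+1}\ne0$, then $c_X(d,m)=0$.
\item[(b)] There is a finite set $Z\subseteq X$ with $[I_Z]_d=[I_X]_d$.
\item[(c)] If $X$ admits an unexpected hypersurface of type $(d,m)$ and $e\ge d$, then some finite set admits one of type $(e,m)$.
\end{enumerate}
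\end{lemma}

\begin{proof}
(a) If $0\ne G\in[I_X]_{d-m+1}$, then $G(P)\ne0$, so $G\cdot[R]_{m-1}$ maps onto $[R/I_P^m]_d$.

(b) Choose a finite $Z\subseteq X$ with $\dim[I_Z]_d$ minimal.

(c) Take a squarefree form $G$ of degree $e-d$ vanishing on no component of $X$. Then $[I_{X\cup V(G)}]_e=G\cdot[I_X]_d$ and $G(P)\neq0$. Now apply (b).
\end{proof}

Passing to a cone increases $c_X$. This leaves room to cut the cone back down to a finite set.

\begin{lemma}\label{cone}
Let $\hat X\subset\PP^{n+1}$ be the cone over $X\subset\PP^n$. If $m\ge2$ and $[I_X]_{d-m+1}=0$, then $[I_{\hat X}]_{d-m+1}=0$ and $c_{\hat X}(d,m)\ge c_X(d,m)+1$. Moreover $\ker\rho_X\subseteq\ker\rho_{\hat X}$.
\end{lemma}

\begin{proof}
Let $\hat P$ be a general point of $\PP^{n+1}$ and $P$ its projection from the vertex. Write the coordinate ring of $\PP^{n+1}$ as $R[y]$, with $y(\hat P)=0$. Then $I_{\hat X}=\bigoplus_iy^iI_X$ and $R[y]/I_{\hat P}^m=\bigoplus_{i<m}y^iR/I_P^{m-i}$. Hence
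\[
c_{\hat X}(d,m)=\sum_{i=0}^{m-1}c_X(d-i,m-i).
\]
The last term is $1$ by hypothesis. The other assertions are clear.
\end{proof}

\begin{lemma}\label{cut}
Assume characteristic $0$. Let $X$ be reduced and ACM of dimension $s$, with $I_X$ generated in degrees at most $d$ and $c_X(d,m)>s$. Then there is a finite set $Z\subseteq X$ with $I_Z$ generated in degrees at most $d$ and $c_Z(d,m)>0$.
\end{lemma}

\begin{proof}
Let $J=I_X+(G_1,\dots,G_s)$, where the $G_i$ are general forms of degree $d$. The ring $R/J$ is Cohen--Macaulay of dimension one, so $J$ is saturated. By Bertini's theorem it defines a reduced scheme $Z$. Thus $\dim[I_Z]_d\le\dim[I_X]_d+s$, and $c_Z(d,m)\ge c_X(d,m)-s$.
\end{proof}

For $d=m$ we start from the grids of Chiantini and Migliore \cite{CM}, and repeat the short computation that we need.

\begin{proposition}\label{grid}
Assume characteristic $0$, and let $n\ge3$ and $d\ge3$. There is a reduced ACM subscheme $X\subset\PP^n$ of dimension $n-3$, with $I_X$ generated in degrees at most $d$, such that $c_X(d,d)\ge n-2$ and $[I_X\cap I_P^d]_d$ contains an irreducible form.
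\end{proposition}

\begin{proof}
By Lemma \ref{cone} it suffices to find a nondegenerate example with $n=3$. Let $X=A\times B$ on a smooth quadric $\PP^1\times\PP^1$, where $|A|=3$ and $|B|=d$. The bihomogeneous ideal of $X$ is generated in bidegrees $(3,0)$ and $(0,d)$. So $I_X$ is generated in degrees at most $d$, and $X$ imposes $3d$ conditions in degree $d$.

Projection from $P$ maps $X$ onto the transversal intersection of a union of three lines with a union of $d$ lines. The plane curves of degree $d$ through this intersection form a space of dimension $\binom{d-1}2+1=\binom{d+2}2-3d+1$. Hence $c_X(d,d)=1$ by \eqref{c}. The base scheme of these curves is finite and reduced, so a general one is smooth, and the cone over it is irreducible.
\end{proof}

\section{Hyperplane arrangement examples}\label{arr}

Let $\ell_1,\dots,\ell_k$ be linear forms, with $k\ge3$, any three of which are independent. Put $H_i=V(\ell_i)$, $F=\ell_1\cdots\ell_k$ and $F_i=F/\ell_i$.

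\begin{lemma}\label{ideal}
Let $f_1,\dots,f_k$ be forms of degree $e\ge0$ such that each $F_if_i$ restricts to a nonzero squarefree form on $H_i$. Let $X=\bigcup_iV(\ell_i,F_if_i)$. Then $X$ is ACM of codimension two,
\[
I_X=(F,F_1f_1,\dots,F_kf_k),\qquad\text{and}\qquad\dim[I_X]_{k-1+e}=\binom{e-1+n}{n}+k .
\]
\end{lemma}

\begin{proof}
The listed forms vanish on $X$. If $G\in I_X$, then $G\equiv F_if_ig_i \pmod{\ell_i}$ for some $g_i$. So $G-\sum F_if_ig_i$ vanishes on every $H_i$ and is a multiple of $F$. Restricting to the $H_i$ also shows that $[I_X]_{k-1+e}=F[R]_{e-1}\oplus\bigoplus_i\KK F_if_i$. Up to sign, the generators are the maximal minors of the matrix obtained by appending the column $(f_i)$ to $\operatorname{diag}(\ell_1,\dots,\ell_k)$. So $X$ is ACM by the Hilbert--Burch theorem.
\end{proof}

\subsection{The range $m<d\le n(m-1)$}\label{low}
Put $k=d-m+2$. Choose constants $a_{ij}$ for $i<j$, and set $a_{ji}=(-1)^ma_{ij}$. Define
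\[
f_i=\sum_{j\ne i}a_{ij}\ell_j^{m-1},\qquad\lambda_{ij}=\ell_i(P)\ell_j-\ell_j(P)\ell_i,\qquad D_P=\sum_{i<j}a_{ij}\frac{F}{\ell_i\ell_j}\lambda_{ij}^m .
\]
Then $D_P\in[I_P^m]_d$. Since $a_{ij}\lambda_{ij}^m=a_{ji}\lambda_{ji}^m$, and only the terms involving the index $i$ survive on $H_i$, we have
\[
D_P\equiv\ell_i(P)^mF_if_i\pmod{\ell_i}.
\]
So $D_P$ meets $H_i$ in a divisor that does not depend on $P$. If the $f_i$ satisfy the hypothesis of Lemma \ref{ideal}, it follows that $0\ne D_P\in I_X$. By \eqref{c},
\begin{equation}\label{clow}
c_X(d,m)\ge\binom{m+n-2}{n-1}-(d-m+1).
\end{equation}
For $n=2$ and $k=3$ this includes the Fermat configurations with the coordinate points added, studied in \cite{Sz,Di}. Taking also $m=3$ gives the $B_3$ quartic of \cite{DIV}.

\begin{proposition}\label{plow}
Assume characteristic $0$, $m\ge3$ and $m<d\le n(m-1)$. For general $\ell_i$ and $a_{ij}$, Lemma \ref{ideal} applies and $c_X(d,m)\ge n-1$. For general $P$, the form $D_P$ is irreducible and has multiplicity exactly $m$ at $P$. This point is ordinary if $d\ge m+n-1$.
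\end{proposition}

\begin{proof}
On $H_i$ the forms $\ell_j^{m-1}$ with $j\ne i$ have no common factor. By Bertini's theorem, $f_i$ is squarefree and prime to $F_i$ there, so Lemma \ref{ideal} applies. We have $d-m+1\le(n-1)(m-1)$, and since $\binom m2\ge m$,
\[
\binom{m+n-2}{n-1}=1+(m-1)+\sum_{i=2}^{n-1}\binom{m-2+i}{i}\ge(n-1)m .
\]
So \eqref{clow} gives $c_X(d,m)\ge n-1$.

The remaining assertions are open conditions on $P$. We may therefore fix $P$ with $F(P)\ne0$ and prove them for general $a_{ij}$. The tangent cone of $D_P$ at $P$ is a general linear combination of the $\lambda_{ij}^m$, so the multiplicity is $m$. If $d\ge m+n-1$, then $k\ge n+1$ and the $\lambda_{ij}$ span $[I_P]_1$. The tangent cone is then smooth by Bertini's theorem.

To prove irreducibility, restrict to a general plane through $P$; thus assume $n=2$. Consider the linear system spanned by the forms $T_{ij}=F\lambda_{ij}^m/(\ell_i\ell_j)$. The only common zero of the $\lambda_{ij}$ is $P$, and $T_{ij}$ is nonzero at a point lying on $H_i$ alone. So the base points are $P$ and the points $H_i\cap H_j$. At $H_i\cap H_j$ the curve $T_{il}=0$ is smooth for $l\ne i,j$. Hence $D_P$ is smooth away from the ordinary point $P$. Suppose it splits into curves of positive degrees $d_1,d_2$, with multiplicities $m_1,m_2$ at $P$. They meet only at $P$ and have no common tangent, so $d_1d_2=m_1m_2$. As $m_i\le d_i$, this forces $d=m$, a contradiction.
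\end{proof}

\subsection{The range $d>n(m-1)$}\label{high}
Let $m\ge2$ and $k=d+1$. Identify $x\in\KK^{n+1}$ with the polynomial $x(u)=x_0+x_1u+\dots+x_nu^n$; in particular $P$ becomes a polynomial $P(u)$. Choose distinct $u_1,\dots,u_{d+1}\in\KK$, and put
\[
g(u)=\prod_i(u-u_i),\qquad\ell_i(x)=x(u_i).
\]
Lemma \ref{ideal} with all $f_i=1$ gives the star configuration $X=\bigcup_{i<j}H_i\cap H_j$. Its ideal is generated by the $d+1$ forms $F_i$ of degree $d$. For each polynomial $b(u)$ of degree less than $d-n(m-1)$, let
\[
D_{P,b}=\sum_i\frac{b(u_i)P(u_i)^m}{g'(u_i)}F_i\in[I_X]_d .
\]
These forms make up a space of dimension $d-n(m-1)>0$. Expanding in powers of $y\in\KK^{n+1}$, we get
\begin{equation}\label{taylor}
\frac{D_{P,b}}{F}(P-y)=\sum_{r\ge0}\ \sum_i\frac{b(u_i)P(u_i)^{m-1-r}y(u_i)^r}{g'(u_i)} .
\end{equation}
By Lagrange interpolation, $\sum_ih(u_i)/g'(u_i)=0$ for every polynomial $h$ of degree less than $d$. So the terms with $r<m$ vanish, and $D_{P,b}\in I_P^m$. By \eqref{c},
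\begin{equation}\label{chigh}
c_X(d,m)\ge\binom{m-1+n}{n}-n(m-1)-1=\sum_{r=1}^{m-1}\left(\binom{r+n-1}{n-1}-n\right).
\end{equation}
For $m\ge3$ this is at least $\binom n2\ge n-1$. When $n=2$, the lines $H_i$ are tangent to a conic and the $D_{P,b}$ are classical Poncelet curves (see \cite{To}).

\begin{proposition}\label{phigh}
Assume characteristic $0$, $m\ge2$ and $d>n(m-1)$. For general $u_i$ and general $P$, the form $D=D_{P,1}$ is irreducible and has an ordinary point of multiplicity $m$ at $P$.
\end{proposition}

\begin{proof}
Since $nm\le d+n-1$, the differential $y^m\,du/(gP)$ has no pole at infinity. By the residue theorem, the term $r=m$ of \eqref{taylor} equals
\[
-\sum_{P(s)=0}\frac{y(s)^m}{g(s)P'(s)} .
\]
The $n$ linear forms $y\mapsto y(s)$ are a basis of $[I_P]_1$. So the tangent cone is a Fermat hypersurface, and $P$ is ordinary.

Let $n\ge3$. We have $D=\sum\gamma_iF_i$ with all $\gamma_i\ne0$. Since $D$ restricts to the squarefree form $\gamma_1F_1$ on $H_1$, it is reduced, and each of its components contains some $H_1\cap H_j$. At a general point of $H_1\cap H_j\cap H_l$, the tangent cone of $D$ is a combination of $\ell_1\ell_j$, $\ell_1\ell_l$ and $\ell_j\ell_l$ with nonzero coefficients. This quadric is irreducible, so only one component of $D$ passes through that point. Hence any two components coincide.

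Let $n=2$, and write $x=(u-s)(u-t)$. Then $F(x)=g(s)g(t)$, and the residue theorem for $P^m\,du/(gx)$ gives
\[
D(x)=\frac{g(s)P(t)^m-g(t)P(s)^m}{s-t}.
\]
Fix $P$ and let $g$ range over all polynomials of degree at most $d+1$. We obtain a linear system of plane curves of degree $d$. It has no fixed component: on a general line $t=t_0$, the members with $g(t_0)=0$ already cut out the complete system of degree $d$. The associated map sends $x$ to the functional $g\mapsto P(t)^mg(s)-P(s)^mg(t)$. Evaluations at four distinct points are independent, so this map is injective on a dense open set. By Bertini's theorem $D$ is irreducible for general $g$. It remains so when $P$ is moved to a general point.
\end{proof}

\section{Double points}\label{double}

The constructions above never give a finite base locus when $m=2$. We now explain why, beginning with the plane. The case $d=3$ of the next result is due to Akesseh \cite{A}.

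\begin{proposition}\label{plane2}
If a finite set $Z\subset\PP^2$ admits an unexpected curve of type $(d,2)$, then $\KK$ has characteristic $p>0$ and $d>p$.
\end{proposition}

\begin{proof}
Let $G$ be the greatest common divisor of $[I_Z]_d$. Then $[I_Z]_d=G\cdot[I_{Z'}]_{d'}$, where $Z'=Z\setminus V(G)$ and $d'=d-\deg G$. So $Z'$ admits an unexpected curve of type $(d',2)$, and we may assume $G=1$.

By Lemma \ref{basic}(a) we have $[I_Z]_{d-1}=0$. Hence $|Z|\ge\binom{d+1}2>d^2/2$. Two general members of $[I_Z]_d$ have no common factor, so by B\'ezout's theorem they meet transversally at some $z\in Z$. After dehomogenizing, they are local coordinates $x,y$ at $z$.

At a general point, $\rho_Z$ is given by $f\mapsto(f,f_x,f_y)$. Its rank is at most $2$, and its image contains $(x,1,0)$ and $(y,0,1)$. Therefore
\[
f=xf_x+yf_y\quad\text{in }\KK[[x,y]]\qquad\text{for all }f\in[I_Z]_d .
\]
As $\rho_Z$ is not injective, $\dim[I_Z]_d\ge3$. So some nonzero $f\in[I_Z]_d$ has multiplicity $\mu\ge2$ at $z$. Comparing terms of degree $\mu$ gives $\mu=1$ in $\KK$. Thus $p>0$ and $d\ge\mu\ge p+1$.
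\end{proof}

In higher dimension this count does not produce a reduced base point, and a different argument is needed.

\begin{proposition}\label{finite2}
Assume characteristic $0$, and suppose that $Z\subset\PP^n$ admits an unexpected hypersurface of type $(d,2)$.
\begin{enumerate}
\item[(a)] Every member of $[I_Z\cap I_P^2]_d$ is singular along a curve through $P$.
\item[(b)] The base locus of $[I_Z]_d$ is infinite.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f_0,\dots,f_N$ be a basis of $[I_Z]_d$. Let $\varphi$ be the rational map that it defines, $Y$ the closure of the image, and $A=\KK[f_0,\dots,f_N]$. The rank of $\rho_Z$ is the rank of the Jacobian matrix of the $f_i$, which is $\dim A=\dim Y+1$. So $\dim A\le\min\{n,N\}$.

(a) The fibre of $\varphi$ through $P$ has positive dimension at $P$. By generic smoothness, a member singular at $P$ comes from a hyperplane containing the tangent space of $Y$ at $\varphi(P)$. It is therefore singular along the fibre.

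(b) Suppose that the base locus is finite. Since $\dim A\le N$, there is a nonzero form $Q$ with $Q(f_0,\dots,f_N)=0$. Take $Q$ of least degree $\delta$, and denote its partial derivatives by $Q_i$.

Fix $z\in Z$, with local ring $(\mathcal O,\mm)$ in $\PP^n$, and dehomogenize near $z$. The $f_i$ generate an $\mm$-primary ideal $J$, so the ring $\bigoplus_rJ^r/\mm J^r$ has dimension $n$. This ring is a quotient of the domain $A$, whose dimension is at most $n$. Hence it equals $A$.

Let $\partial$ be the derivative with respect to any affine coordinate. From $\sum_iQ_i(f)\,\partial f_i=0$ we get
\[
\sum_i(\partial f_i)(z)\,Q_i(f)\in\mm J^{\delta-1}.
\]
So this element is zero in $A$. By the minimality of $\delta$, the polynomial $\sum_i(\partial f_i)(z)\,Q_i$ is zero. This holds for every $z\in Z$ and every $\partial$.

Now choose $v\in\KK^{N+1}$ at which some $Q_i$ is nonzero, and put $G=\sum_iQ_i(v)f_i\ne0$. We have shown that $G$ is singular at every point of $Z$. A nonzero partial derivative of $G$ then lies in $[I_Z]_{d-1}$, contradicting Lemma \ref{basic}(a).
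\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}]
Theorem \ref{old} shows that (i) or (ii) is necessary in both parts. A quadric surface that is singular along a curve has rank at most $2$. So Proposition \ref{finite2}(a) excludes $(3,2,2)$ from part (a). Proposition \ref{finite2}(b) excludes $m=2$ from part (b).

Let $m\ge3$, and assume (i) or (ii). Use Proposition \ref{grid} if $d=m$, Proposition \ref{plow} if $m<d\le n(m-1)$, and Proposition \ref{phigh} with \eqref{chigh} if $d>n(m-1)$. In each case we get a reduced ACM scheme $X$, with $I_X$ generated in degrees at most $d$ and $c_X(d,m)>\dim X$. We also get a form in $[I_X\cap I_P^m]_d$ with all the required properties. This form vanishes on the set $Z\subseteq X$ given by Lemma \ref{cut}. That proves (b), the final assertion, and the case $m\ge3$ of (a).

Let $m=2$. If $d\ge3$, take the plane configuration $X$ of Proposition \ref{phigh}. If $d=2$, take for $X$ the four coordinate points of $\PP^3$; their projection from $P$ lies on a smooth conic. In both cases $[I_X]_{d-1}=0$, and $[I_X\cap I_P^2]_d$ contains an irreducible form. By Lemma \ref{cone}, the iterated cones over $X$ admit irreducible unexpected hypersurfaces of type $(d,2)$. This covers $n\ge3$ in the first case and $n\ge4$ in the second. Lemma \ref{basic}(b) replaces these cones by finite sets.
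\end{proof}

\section{Positive characteristic}\label{charp}

We first deal with the exceptional triple. As in \cite{FGST}, the main tool is to specialize the point $P$.

\begin{proposition}\label{char2}
In characteristic $2$, no finite set in $\PP^2$ admits an unexpected curve of type $(4,3)$.
\end{proposition}

\begin{proof}
Suppose that $Z$ does. If $\dim[I_Z]_4<6$, delete points until the dimension is $6$; then $\rho_Z$ is still not injective. If $\dim[I_Z]_4>6$, add points until the dimension is $6$; then $\rho_Z$ is still not surjective. Passing to a subset, we may thus assume that $Z$ consists of nine points imposing independent conditions on quartics. By semicontinuity, for \emph{every} point $P$ there is a quartic $D_P\supset Z$ of multiplicity at least $3$ at $P$.

\medskip
\noindent\underline{Claim 1}: \emph{No four points of $Z$ are collinear.}

By independence, a line $L$ contains at most five points of $Z$. If it contains five, then for general $P$ the curve $D_P$ consists of $L$ and three lines through $P$. These cannot cover the other four points.

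Suppose that $L$ contains exactly four. Take $L$ as the line at infinity, let $\Phi$ be a binary quartic defining $Z\cap L$, and let $Y=Z\setminus L\subset\KK^2$. For general $P$, the five vectors $v_y=y-P$, $y\in Y$, are pairwise independent. The affine equation of $D_P$ is $A(x-P)+\gamma\Phi(x-P)$ for a binary cubic $A$. Here $\gamma\ne0$, since otherwise $A$ would have five roots. So $\gamma\Phi(v_y)=-A(v_y)$, and Lagrange interpolation for the cubic $A$ gives
\begin{equation}\label{lag}
\sum_{y\in Y}\frac{\Phi(v_y)}{\prod_{y'\ne y}\det(v_y,v_{y'})}=0
\end{equation}
as a rational function of $P$.

Let $M$ be a line containing exactly $r\ge2$ points of $Y$. Choose affine coordinates in which these points are $(s_i,0)$, and write $P=(\xi,\eta)$. For two points on $M$, the determinant in \eqref{lag} is $\eta(s_j-s_i)$. For $(s_i,0)$ and a point $(\alpha,\beta)$ off $M$, it is $(s_i-\xi)\beta$ when $\eta=0$. Multiply \eqref{lag} by $\eta^{r-1}$ and set $\eta=0$. We get
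\[
\Phi(1,0)\sum_{i=1}^r\frac{(s_i-\xi)^{r-1}}{\prod_{j\ne i}(s_j-s_i)}=0 .
\]
The sum is $\pm1$, so $\Phi(1,0)=0$. Thus the lines joining points of $Y$ have at most four directions.

The set $Y$ is not collinear. If four of its points were collinear, it would determine five directions. If no three were collinear, each direction would account for at most two of the ten pairs. So some line $M$ contains exactly three points $a,b,c$ of $Y$. Let $y,y'$ be the other two.

Send $w\in M$ to the point $w'\in M$ for which $y'w'$ is parallel to $yw$. This defines an affine automorphism $\tau\ne1$ of $M$. It permutes $a,b,c$, because only three directions other than that of $M$ are available. A nontrivial translation has order $2$ and no fixed point, so it preserves no set of three points. Hence $\tau$ is not a translation, and $yy'$ is not parallel to $M$. So $yy'$ passes through one of the three points, say $a$. Then $\tau$ fixes $a$ and exchanges $b$ and $c$, so $\tau^2=1$. Its linear part is therefore $\pm1=1$, and $\tau$ is a translation after all. This proves Claim 1.

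\medskip
\noindent\underline{Claim 2}: \emph{$Z$ lies on no irreducible cubic.}

Let $C$ be such a cubic, and let $P\notin Z$ be a smooth point of $C$. Then $D_P$ does not contain $C$. By B\'ezout's theorem, $Z$ lies in the smooth locus of $C$ and $D_P$ cuts out $Z+3P$. So the class of $3P$ does not depend on $P$. This is impossible, since $\operatorname{Pic}^0C$ has finite $3$-torsion in characteristic $2$.

\medskip
For $q\in Z$, let $r(q)\le4$ be the number of lines through $q$ that contain three points of $Z$.

\medskip
\noindent\underline{Claim 3}: \emph{Either $r(q)=4$, or $r(q)\le1$ and $q$ lies on a smooth conic containing at least seven points of $Z$.}

Let $U=[I_Z\cap I_q^3]_4$, and let $M$ be a line through $q$. For $P\in M\setminus\{q\}$, the restriction of $D_P$ to $M$ vanishes on $3P+q$. Letting $P$ specialize to $q$, we obtain a nonzero member of $U$ whose restriction to $M$ vanishes on $4q$. If $\dim U=1$, its generator therefore consists of four lines through $q$, and $r(q)=4$ by Claim 1.

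So assume $\dim U\ge2$ and $u=4-r(q)\ge1$. Every member of $U$ contains the $r(q)$ lines through $q$ with three points of $Z$. The residual curves have degree $u$ and multiplicity at least $u-1$ at $q$. They pass through $2u$ further points of $Z$, which lie on distinct lines through $q$. Each residual curve is a union of lines through $q$ and at most one other component $\Gamma$, which has some degree $t$ and multiplicity $t-1$ at $q$.

Write two independent residual curves as $GG_1$ and $GG_2$, with $G_1,G_2$ coprime of degree $w\ge1$. If $G$ is a product of lines through $q$, then $G_1$ and $G_2$ share at least $2u-(u-w)\ge2w$ of the $2u$ points. Their intersection number is then at least $(w-1)^2+2w>w^2$, which is absurd.

So $G$ has a component $\Gamma$ as above. Then $G_1$ and $G_2$ are unions of lines through $q$, and they meet only at $q$. Hence $G$ vanishes at all $2u$ points, and $\Gamma$ contains at least $2u-(u-w-t)\ge2t+2$ of them, as $u\ge t+w$. Claims 1 and 2 exclude $t=1$ and $t=3$. So $t=2$ and $u\ge3$, which proves Claim 3.

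\medskip
Suppose that no smooth conic contains seven points of $Z$. Then $r(q)=4$ for all $q$, so $Z$ with its lines is an affine plane of order $3$. Two parallel classes give two cubics meeting transversally in $Z$. A reducible member of their pencil contains a line through three points of $Z$, so there are only finitely many such members. This contradicts Claim 2.

Thus a smooth conic $Q$ contains at least seven points of $Z$. It is unique, since two such conics would share five points. So $r(q)=4$ for every $q\in Z\setminus Q$. For $P\notin Q$, the quartic $D_P$ cannot contain $Q$, and therefore $Z\not\subset Q$. If $Z\setminus Q=\{q,q'\}$, then any point $z\in Z\cap Q$ off the line $qq'$ has $r(z)=2$, contrary to Claim 3.

Finally, suppose $Z\setminus Q=\{q\}$. Since $r(q)=4$, a general line $M$ through $q$ meets $Q$ in two distinct points outside $Z$. Choose an affine coordinate $\theta$ on $M$ with $q$ at infinity, and call these two points $s,s'$. For general $P\in M$, the curve $D_P$ cuts out on $Q$ exactly the eight points of $Z\cap Q$. So it does not contain $M$, and $D_P(s)/D_P(s')$ is independent of $P$. But $D_P$ restricts on $M$ to a multiple of $(\theta-P)^3$. The ratio is therefore $(s-P)^3/(s'-P)^3$, which is not constant.
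\end{proof}

\begin{proof}[Proof of Theorem \ref{mainp}]
There are no unexpected hypersurfaces with $m=1$ or $m>d$. Let $n=2$ and $d=m$. Then $\dim[I_Z\cap I_P^d]_d=\max\{0,d+1-|Z|\}$. If this is positive, then $Z$ imposes independent conditions in degree $d$, and \eqref{c} gives $c_Z(d,d)=0$. Together with Propositions \ref{plane2} and \ref{char2}, this proves necessity. By Lemma \ref{basic}(c), it remains to give an example of the least allowed degree for each $n$ and $m$.

(c) Let $d=m$ and $X=V(x_0,x_1)\cup V(x_2,x_3)$. A suitable union of $m$ hyperplanes through $P$ contains $X$, so $\rho_X$ is not injective. Some line $L$ through $P$ meets $X$ in two distinct points. The restriction of $[I_X]_m$ to $L$ has dimension at most $m-1$, while $I_P^m$ defines a scheme of length $m$ on $L$. So $\rho_X$ is not surjective.

(b) Let $Z=\PP^2(\FF_p)$. The $2\times2$ minors of the matrix with rows $(x_0,x_1,x_2)$ and $(x_0^p,x_1^p,x_2^p)$ vanish exactly on $Z$. By the Hilbert--Burch theorem they generate a saturated ideal of degree $p^2+p+1=|Z|$, so they generate $I_Z$. In particular $\dim[I_Z]_{p+1}=3$. For $P=[b_0:b_1:b_2]$, the form
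\[
E_P=x_0(b_2x_1-b_1x_2)^p+x_1(b_0x_2-b_2x_0)^p+x_2(b_1x_0-b_0x_1)^p
\]
is a nonzero linear combination of these minors, and it lies in $I_P^p\subseteq I_P^2$. So $Z$ admits an unexpected curve of type $(p+1,2)$.

(a) Suppose $p\nmid m-1$. Use \S\ref{low} with $n=2$, $k=3$ and all $a_{ij}\ne0$. Each $f_i$ is then a binomial with distinct roots on $H_i$, none of them a root of $F_i$. So Lemma \ref{ideal} applies, and $c_X(m+1,m)\ge m-2>0$ by \eqref{clow}.

Suppose $p\mid m-1$ and $m\ge5$. Take the set $X$ just constructed for type $(m,m-1)$, with its curve $D_P$. Lemma \ref{ideal} gives $\dim[I_X]_{m+1}\le\binom m2+6$. The space $[I_X\cap I_P^m]_{m+1}$ contains the two-dimensional space $D_P\cdot[I_P]_1$. Hence $c_X(m+1,m)\ge m-4>0$.

Two cases remain. If $(p,m)=(3,4)$, take $Z=\PP^2(\FF_3)$. Then $\dim[I_Z]_5\le9<\binom52$ and $E_P\cdot[I_P]_1\subseteq[I_Z\cap I_P^4]_5$, so $Z$ admits an unexpected curve of type $(5,4)$. If $(p,m)=(2,3)$, the least allowed degree is $5$, and \S\ref{high} with $n=2$ and $d=5$ gives an example, by \eqref{chigh}.
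\end{proof}

\section{Open Problems}\label{open}

\begin{enumerate}
\item In characteristic $0$, Proposition \ref{finite2}(a) shows that $P$ is never an isolated singular point when $m=2$. Let $m\ge3$. Can $P$ always be made an ordinary singular point of an irreducible unexpected hypersurface when $d<m+n-1$? For which triples can the hypersurface be smooth away from $P$?

\item What is the analogue of Theorem \ref{main0} in characteristic $p$? When $p$ divides $m-1$, most of the curves used to prove Theorem \ref{mainp}(a) are reducible.

\item For given $(n,d,m)$, what is the least number of points admitting an irreducible unexpected hypersurface?
\end{enumerate}

\end{document}
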